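\documentclass{article}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\fd}{\mathrm{fd}}
\newcommand{\ra}{\rightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{An elementary proof of Zoller's bounds on the toral rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zoller derived two lower bounds for the total Betti number of a space with an almost free torus action from Boij-S\"oderberg theory. We prove both by comparing the dimensions of two adjacent diagonals in the Serre spectral sequence of the Borel fibration. The second bound needs a small correction: it fails exactly when the rank and the formal dimension are both $2$ or both $3$. The same count gives the toral rank conjecture for c-symplectic spaces up to formal dimension $10$.
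\end{abstract}

\section{Introduction}

An action of the torus $T^r=(S^1)^r$ is called almost free if every stabilizer is finite. A space with this much symmetry is expected to have large cohomology. Halperin's toral rank conjecture (TRC) from \cite{Hal} makes the expectation precise:

\begin{conj}
If $T^r$ acts almost freely on a finite CW-complex $X$, then $\dim H^*(X;\mathbb{Q})\geq 2^r$.
\end{conj}

Without further hypotheses, Allday and Puppe \cite{AP} obtained the lower bound $2r$, and $2(r+1)$ for $r\geq 3$. The bound $2(r+\lfloor r/3\rfloor)$ is given by Amann in \cite{Am}. Zoller \cite{Zo} found estimates that also involve some low Betti numbers and the formal dimension $\fd(X)$, which is the top degree of $H^*(X;\mathbb{Q})$. Our purpose is to give a short proof of this result.

\begin{thm}[{cf.\ \cite[Theorem 1.6]{Zo}}]\label{main}
Suppose that $T^r$ acts almost freely on a finite CW-complex $X$, and put $n=\fd(X)$.
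\begin{enumerate}[(i)]
\item With $b=\dim H^1(X)$, we have
\[\dim H^*(X)\geq \min_{k=0,\ldots,b}\left(\frac{n+r-1}{n-r+1}\,2k+2^{b-k}\right).\]
\item Let $\ell$ be the least odd integer with $H^\ell(X)\neq 0$. Unless $n=r\in\{2,3\}$, we have
\[\dim H^*(X)\geq \frac{n+r-1}{n-r+1}\,2\dim H^{<\ell}(X).\]
\end{enumerate}
\end{thm}

The exception in $(ii)$ is missing from \cite{Zo}, but it is necessary: for $T^2$ and $T^3$ acting on themselves, the inequality would say $4\geq 6$ and $8\geq 10$. We will see that it fails for every action with $n=r\in\{2,3\}$. Thus Theorem \ref{main} covers all cases in which the original statement is true.

The only earlier proof we know is the one in \cite{Zo}. It turns a Sullivan model of the Borel fibration into a minimal Hirsch-Brown model by homological perturbation, and extracts from it a presentation of a module of finite length. The number of relations is then estimated with the Boij-S\"oderberg decomposition, established by Eisenbud and Schreyer \cite{ES}.

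We need none of these tools. The reason is that the fraction in Theorem \ref{main} is at most the ratio of two consecutive even Betti numbers of $BT^r$, so it already shows up when one counts dimensions in a single degree of the Serre spectral sequence. The underlying strategy is inherited: one looks for classes that must be killed, and doubles the resulting estimate using the Euler characteristic. This is due to \cite{AP} for the class of degree $0$ and to \cite{Zo} for several classes. Both papers also treat separately those classes of degree $1$ that transgress nontrivially. We remove such classes by splitting off circles, a standard device for homologically injective actions (see \cite{CR}, \cite{KN}).

The principal application in \cite{Zo} concerns the following spaces.

\begin{defn}
A space $M$ is c-symplectic if $H^*(M;\mathbb{Q})$ is a Poincar\'e duality algebra of even formal dimension $n$ and $\omega^{n/2}\neq 0$ for some class $\omega$ of degree $2$.
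\end{defn}

Zoller proves the TRC for them when $n\leq 8$, by a finer analysis of Betti diagrams. Amann and Zoller \cite{AZ} later proved it for arbitrary compact spaces of dimension at most $7$. Our count recovers the c-symplectic result and reaches the next dimension.

\begin{thm}\label{sympl}
If $T^r$ acts almost freely on a c-symplectic finite CW-complex $M$ with $\fd(M)\leq 10$, then $\dim H^*(M)\geq 2^r$.
\end{thm}

Section 2 collects standard facts on torus bundles. Section 3 contains the dimension count and the proof of Theorem \ref{main}. Theorem \ref{sympl} is deduced in section 4. As in \cite{Zo}, spaces are path connected, cohomology has rational coefficients, and $r\geq 1$. We write $T=T^r$ and $b_i=\dim H^i(X)$, so that $b=b_1$.

\section{Equivariant cohomology and torus bundles}

For a $T$-space $X$, let $X_T=(ET\times X)/T$. The Borel fibration $X\ra X_T\ra BT$ has a Serre spectral sequence
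\begin{equation}\label{borel}
E_2^{p,q}=H^p(BT)\otimes H^q(X)\ \Longrightarrow\ H^{p+q}(X_T).
\end{equation}
Its differentials are linear over $H^*(BT)$, a polynomial ring in $r$ variables of degree $2$. We refer to $p$ as the column and to $q$ as the row. Almost freeness enters only through the following classical fact, which is also the starting point of \cite{Zo}.

\begin{thm}[\cite{Hs}]
If $T$ acts almost freely on a finite CW-complex $X$, then $\dim H^*(X_T)<\infty$.
\end{thm}

Call a principal $T$-bundle $X\ra Y$ \emph{admissible} if $\dim H^*(Y)<\infty$. In the situation of the theorem, $ET\times X\ra X_T$ is admissible and its total space is homotopy equivalent to $X$. It therefore suffices to prove our bounds for total spaces of admissible bundles.

From now on, $X\ra Y$ is an admissible bundle and $m=\fd(Y)$. The bundle $X_T\ra Y$ has contractible fiber $ET$, so $H^*(X_T)\cong H^*(Y)$ vanishes above degree $m$.

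\begin{lem}\label{basic}
The cohomology of $X$ is finite dimensional, its top degree is $n=m+r$, and $H^n(X)\cong H^m(Y)$. Moreover,
\[\dim H^*(X)=2\dim H^{even}(X)=2\dim H^{odd}(X).\]
If $m=0$, then $H^*(X)\cong H^*(T)$.
\end{lem}

\begin{proof}
Since $T$ is connected, the Serre spectral sequence of $T\ra X\ra Y$ has second page $H^*(Y)\otimes H^*(T)$. This page is finite dimensional and has Euler characteristic $0$. No differential enters or leaves its corner $H^m(Y)\otimes H^r(T)$. For $m=0$ it consists of the single column $H^*(T)$.
\end{proof}

\begin{lem}\label{dich}
One of the following holds.
\begin{enumerate}[(a)]
\item The map $H^1(Y)\ra H^1(X)$ is onto, and all differentials of \eqref{borel} starting in the rows $q\leq 1$ vanish.
\item There is a circle factor $S$ of $T$ with $H^*(X)\cong H^*(X/S)\otimes H^*(S)$ as graded vector spaces.
\end{enumerate}
\end{lem}

\begin{proof}
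The spectral sequence of $T\ra X\ra Y$ gives an exact sequence $H^1(Y)\ra H^1(X)\ra H^1(T)$. If the second map is nonzero, then $H^1(X)\ra H^1(S)$ is onto for one of the $r$ circle factors $S$. The Leray-Hirsch theorem for $S\ra X\ra X/S$ then yields $(b)$.

Otherwise the first map is onto. It factors through the restriction $H^1(X_T)\ra H^1(X)$, which is therefore onto as well. Hence the differential $d_2$ of \eqref{borel} vanishes on $E_2^{0,1}$, and by linearity on all of row $1$. Every other differential starting in a row $q\leq 1$ ends in a negative row.
\end{proof}

\section{Proof of Theorem \ref{main}}

The fraction in the theorem and the number of monomials of degree $i$ in $r$ variables will be denoted by
\[c_r=\frac{n+r-1}{n-r+1}=1+\frac{2(r-1)}{m+1},\qquad s_i=\dim H^{2i}(BT)=\binom{i+r-1}{r-1}.\]
We set $s_i=b_i=0$ for $i<0$. The sequence $(s_i)$ is nondecreasing.

Nothing in \eqref{borel} survives in total degree above $m$. If the lowest rows support no differentials, their entries in such a degree must all be hit from the preceding diagonal. That diagonal therefore cannot be too small.

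\begin{prop}\label{count}
Let $m\geq 1$ and $j=\lceil m/2\rceil$. Suppose that, for some $h\geq 1$, all differentials of \eqref{borel} starting in the rows $q\leq h$ vanish. Then
\begin{equation}\label{raw}
s_{j-1}b_{h+1}+s_{j-2}b_{h+3}+\ldots\ \geq\ s_jb_h+s_{j+1}b_{h-2}+\ldots,
\end{equation}
and consequently
\[b_{h+1}+b_{h+3}+\ldots\ \geq\ c_r\,(b_h+b_{h-2}+\ldots).\]
\end{prop}

\begin{proof}
On the page $E_t$, let $A_t$ be the part of total degree $2j+h$ in the rows $q\leq h$, and let $B_t$ be the part of total degree $2j+h-1$ in the rows $q>h$. By hypothesis, $d_t$ vanishes on $A_t$ and every boundary in $A_t$ comes from $B_t$. So
\[\dim A_t-\dim A_{t+1}\ \leq\ \dim d_t(B_t)\ \leq\ \dim B_t-\dim B_{t+1}.\]
We have $A_\infty=0$ because $2j+h>m$. Summing over $t\geq 2$ gives $\dim B_2\geq\dim A_2$, which is \eqref{raw}.

The coefficients on the left of \eqref{raw} are at most $s_{j-1}$, and those on the right are at least $s_j$. The second inequality follows, since $2j\leq m+1$ implies
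\[\frac{s_j}{s_{j-1}}=1+\frac{r-1}{j}\geq c_r.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $m=0$, that is, $n=r$. Then $H^*(X)\cong H^*(T)$ by Lemma \ref{basic}, so $(i)$ holds by taking $k=0$. The inequality in $(ii)$ reads $2^r\geq 4r-2$, which is true exactly when $r\notin\{2,3\}$.

Now fix $Y$ with $m\geq 1$ and use induction on $r$. For $r=1$ we have $c_1=1$, and Lemma \ref{basic} gives $\dim H^*(X)\geq 2\dim H^{<\ell}(X)$ and $\dim H^*(X)\geq 2b$. The first inequality is $(ii)$. The second gives $(i)$ with $k=b-1$ if $b\geq 1$, and $(i)$ is trivial if $b=0$. For $r\geq 2$ we follow the alternatives of Lemma \ref{dich}.

\emph{Case (a).} Lemma \ref{basic} and Proposition \ref{count} with $h=1$ give
\begin{equation}\label{casea}
\dim H^*(X)=2(1+b_2+b_4+\ldots)\geq 2+2c_rb.
\end{equation}
This proves $(i)$ with $k=b$. It also proves $(ii)$ if $\ell=1$, because then $b\geq 1=\dim H^{<\ell}(X)$. If $\ell\geq 3$, the rows $q\leq\ell-1$ are concentrated in even total degree, so all differentials starting there vanish. Proposition \ref{count} with $h=\ell-1$ yields $\dim H^{odd}(X)\geq c_r\dim H^{<\ell}(X)$, and doubling gives $(ii)$.

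\emph{Case (b).} The space $X/S$ is an admissible $T^{r-1}$-bundle over the same base $Y$. Its first Betti number is $b-1$, and $\dim H^*(X)=2\dim H^*(X/S)$. As $m\geq 1$, we have $c_r\leq c_{r-1}+1\leq 2c_{r-1}$. By $(i)$ for $X/S$, there is some $k\in\{0,\ldots,b-1\}$ with
\[\dim H^*(X)\geq 2\left(2c_{r-1}k+2^{b-1-k}\right)\geq 2c_rk+2^{b-k},\]
which proves $(i)$. By $(ii)$ for $X/S$, we have $\dim H^*(X)\geq 4c_{r-1}\geq 2c_r$. This is $(ii)$ for $X$, since $b\geq 1$ forces $\ell=1$.
\end{proof}

\begin{rem}
The algebraic estimate \cite[Prop.\ 4.1]{Zo}, which is where Boij-S\"oderberg theory enters the original proof, also follows by counting monomials. Let $R$ be a polynomial ring in $r$ variables of degree $1$. Let $f\colon R^l\ra R^k$ be a graded map whose target is generated in degree $0$, whose image lies in positive degrees, and whose cokernel has top degree $N$. The image is generated by at most $l$ homogeneous elements of positive degree, and it contains everything of degree $N+1$. Hence $l\,s_N\geq k\,s_{N+1}$, which is the asserted inequality $l\geq\frac{N+r}{N+1}k$.
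\end{rem}

\section{The toral rank of c-symplectic spaces}

Apart from the symmetry of the Betti numbers, we need just one property of c-symplectic spaces. It is due to Lupton and Oprea. For completeness we recall the argument from \cite[Section 2]{Zo}.

\begin{lem}[\cite{LO}]\label{LO}
If $T^r$ acts almost freely on a c-symplectic finite CW-complex $M$, then $\dim H^1(M)\geq r$.
\end{lem}

\begin{proof}
In the spectral sequence \eqref{borel} for $M$, write $d_2\omega=\sum p_i\otimes a_i$, where the $a_i$ form a basis of $H^1(M)$. The $p_i\in H^2(BT)$ are rational multiples of characters of $T$. If there are fewer than $r$ of them, they all restrict to zero in $H^2(BS)$ for some circle $S\subset T$. By naturality, and because $H^3(BS)=0$, the class $\omega$ then extends to $M_S$. So does $\omega^{n/2}\neq 0$, where $n=\fd(M)$. But $\fd(M_S)=n-1$ by Lemma \ref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sympl}]
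By Lemma \ref{LO} and Poincar\'e duality, it is enough to show $\dim H^*(X)\geq 2^r$ for all admissible bundles with
\[n\leq 10,\qquad b\geq r,\qquad b_i=b_{n-i}\ \text{ for all } i.\]
We use induction on $r$. The case $r=1$ follows from Lemma \ref{basic}, so let $r\geq 2$. In case $(b)$ of Lemma \ref{dich}, passing to $X/S$ divides the Poincar\'e polynomial by $1+t$. This preserves the three conditions and halves both sides of the claim. We may therefore assume $(a)$, and in particular $\dim H^1(Y)\geq b\geq 2$.

Suppose that $m\leq 3$, and consider the spectral sequence of $T\ra X\ra Y$. Its column $H^1(Y)\otimes H^*(T)$ has dimension at least $2^{r+1}$. No differential enters this column, and the only one that can leave it is $d_2$, with target $H^3(Y)\otimes H^*(T)$. Since $\dim H^m(Y)=b_n=1$, the target has dimension at most $2^r$. So a subspace of dimension at least $2^r$ survives.

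Now let $m\geq 4$, so that $r\leq 6$. As $n\leq 10$ and $b\geq r$, inequality \eqref{casea} gives
\[\dim H^*(X)\geq 2+2r\,\frac{9+r}{11-r}.\]
For $r=2,3,4$ the right hand side is $62/9$, $11$ and $118/7$, which exceeds $2^r$ in each case. Three pairs $(r,n)$ remain, and for these we use \eqref{raw} with $h=1$ and $b\geq r$. We always have $\dim H^*(X)\geq 2(1+b_2+b_4)$. For $n=10$, symmetry gives $b_6=b_4$ and $\dim H^*(X)=4(1+b_2+b_4)$. This leads to the following values.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$(r,n)$ & $j$ & consequence of \eqref{raw} & $b_2+b_4$ & $\dim H^*(X)$\\
\hline
$(5,9)$ & $2$ & $5b_2+b_4\geq 15\cdot 5$ & $\geq 15$ & $\geq 32$\\
$(5,10)$ & $3$ & $15b_2+5b_4+b_6\geq 35\cdot 5$ & $\geq 12$ & $\geq 52$\\
$(6,10)$ & $2$ & $6b_2+b_4\geq 21\cdot 6$ & $\geq 21$ & $\geq 88$
\end{tabular}
\end{center}
In each line the last entry is at least $2^r$.
\end{proof}

\end{document}
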